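\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath}
\renewcommand{\b}[1]{{\bf #1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{The Number of Solutions of the Cubic Vinogradov System in Eight Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
{\bf Abstract}
\end{center}

{\small
The cubic Vinogradov system in eight variables consists of the
equations $\sum_{i=1}^4(x_i^j-y_i^j)=0$ for $j=1,2,3$. We prove that it
has $24X^4+C_1X^3\log X+C_2X^3+O(X^{7/3+\ep})$ solutions in positive
integers up to $X$, with explicit constants $C_1$ and $C_2$, and that
almost all of the non-trivial solutions are symmetric.}

\section{Introduction}

Vinogradov's mean value $J_{s,k}(X)$ counts the solutions of
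\[x_1^j+\ldots+x_s^j=y_1^j+\ldots+y_s^j\qquad(1\le j\le k)\]
in integers $1\le x_i,y_i\le X$. Here, and throughout, $X\ge2$ is an
integer. This paper deals with $J_{4,3}(X)$, and so with the system
\begin{equation}\label{sys}
x_1^j+x_2^j+x_3^j+x_4^j=y_1^j+y_2^j+y_3^j+y_4^j\qquad(j=1,2,3).
\end{equation}
A solution is ``trivial'' if the $y_i$ are a permutation of the $x_i$.
The number of these is
\begin{equation}\label{triv}
T(X)=24X^4-72X^3+O(X^2).
\end{equation}
The others are the ideal solutions of degree three in the
Prouhet--Tarry--Escott problem.

A solution is called ``symmetric'' if the $x_i$ can be split into two
pairs with equal sums. The same is then true of the $y_i$, as we shall
see in \S2. An example is $\b{x}=(1,5,8,12)$, $\b{y}=(2,3,10,11)$. Let
$S(X)$ count the non-trivial solutions which are symmetric, and $U(X)$
those which are not, so that
\begin{equation}\label{split}
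J_{4,3}(X)=T(X)+S(X)+U(X).
\end{equation}

The size of $J_{s,k}(X)$ is known up to a factor $X^{\ep}$, by the work
of Wooley \cite{W} for $k=3$ and of Bourgain, Demeter and Guth \cite{BDG}
in general. Much less is known about the number of non-trivial solutions
when $s$ is small. There are none for $s\le k$, so the first case of
interest is $s=k+1$, for which see Vaughan and Wooley \cite{VW2}. When
$k=2$ there is an asymptotic formula, due to Rogovskaya \cite{R}, and
Blomer and Br\"udern \cite{BB} have found a second term and a power
saving. When $k=3$, Vaughan and Wooley \cite{VW1} showed in 1995 that
\[J_{4,3}(X)=24X^4+O(X^{10/3}(\log 2X)^{35}).\]
To our knowledge the exponent $10/3$ has not been reduced since, and the
order of magnitude of $J_{4,3}(X)-T(X)$ has remained undetermined.
Recently Tsai, Lee and Takahashi \cite{TLT} obtained the leading term,
of order $X^3\log X$, for the symmetric solutions. They conjectured
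\cite[Conjecture 6.1]{TLT} that the number of all non-trivial solutions
grows with the same exponent. We shall settle both questions, in the
following sharp form.

\begin{theorem}
For any fixed $\ep>0$ we have
\[J_{4,3}(X)=24X^4+C_1X^3\log X+C_2X^3+O(X^{7/3+\ep}),\]
where, with $\gamma$ denoting Euler's constant,
\[C_1=\frac{192\log 2}{\pi^2},\qquad
C_2=C_1\left(2\gamma-\frac{\zeta'(2)}{\zeta(2)}+\frac{7\log 2}{6}
-\frac{11}{6}\right)-120.\]
\end{theorem}

By (\ref{triv}) and (\ref{split}), this is a consequence of the next two
results.

\begin{theorem}
For any fixed $\ep>0$, and all large $X$, we have
\[X^2(\log X)^3\ll U(X)\ll X^{7/3+\ep}.\]
\end{theorem}

\begin{theorem}
We have
\[S(X)=C_1X^3\log X+(C_2+72)X^3+O(X^2(\log X)^2).\]
\end{theorem}

Thus all but a proportion $O(X^{-2/3+\ep})$ of the non-trivial solutions
are symmetric. One also sees that the error term in Theorem 1 is
eventually positive, and is $\gg X^2(\log X)^3$.

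The heart of the paper is the upper bound in Theorem 2. On extracting
common factors, a non-symmetric solution becomes a singular $3\times 3$
matrix of squares. The square roots of the entries give three points on
a diagonal conic when read by columns, and three points on a second
diagonal conic when read by rows. One of the two conics must have small
coefficients, and this allows us to count the matrices by the geometry
of numbers.

We do not determine the true order of $U(X)$. The conjectures of Batyrev
and Manin \cite{BM} suggest that $7/3$ could be replaced by $2$. The loss
can be seen in \S5, where every pair of columns is allowed at least one
completion to a singular matrix, although most pairs should have none.

Implied constants may depend on $\ep$, whose value may change from line
to line. We write $t^+=\max(t,0)$, and call an integer vector primitive
if its coordinates have no common prime factor.

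\section{Reduction to a Determinant}

We start with the classical substitution
\[\begin{array}{ll}
a_0=x_1+x_2+x_3+x_4,\quad & a_1=x_1+x_2-x_3-x_4,\\
a_2=x_1-x_2+x_3-x_4, & a_3=x_1-x_2-x_3+x_4,
\end{array}\]
and define $b_0,\ldots,b_3$ from the $y_i$ in the same way. Since
\[\sum_{i=1}^4(4x_i-a_0)^2=4(a_1^2+a_2^2+a_3^2),\qquad
\sum_{i=1}^4(4x_i-a_0)^3=24a_1a_2a_3,\]
the system (\ref{sys}) is equivalent to $a_0=b_0$ together with
\begin{equation}\label{ab}
a_1^2+a_2^2+a_3^2=b_1^2+b_2^2+b_3^2,\qquad a_1a_2a_3=b_1b_2b_3.
\end{equation}
(Over $\mathbb{C}$ these equations define Humbert's cubic line complex,
whose geometry is described in \cite{DDK}.) A solution is symmetric
precisely when $a_1a_2a_3=0$, in which case $b_1b_2b_3=0$ too.

The 24 permutations of the $x_i$ act on $(a_1,a_2,a_3)$ as the
permutations combined with an even number of sign changes. Suppose that
$a_1a_2a_3\ne0$, and that $|a_i|=|b_j|$ for some $i,j\in\{1,2,3\}$. The
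two remaining squares on either side of (\ref{ab}) then have the same
sum and the same product. Hence $(b_1,b_2,b_3)$ is a signed permutation
of $(a_1,a_2,a_3)$, and the number of sign changes is even because the
products agree. So a non-symmetric solution is trivial if and only if
$|a_i|=|b_j|$ for some $i,j\in\{1,2,3\}$.

Accordingly, let $N(B)$ be the number of solutions of (\ref{ab}) in
positive integers up to $B$, with $a_i\ne b_j$ for all $i,j$. There are
at most $4X$ values for $a_0$, and so $U(X)\ll XN(2X)$. In the other
direction, given a solution counted by $N(X/7)$, we may take
\[\b{x}=(t+a_1+a_2+a_3,\;t+a_1-a_2-a_3,\;t-a_1+a_2-a_3,\;t-a_1-a_2+a_3),\]
and similarly for $\b{y}$, with any integer $t\in(3X/7,4X/7]$. Thus
\begin{equation}\label{UN}
XN(X/7)\ll U(X)\ll XN(2X),
\end{equation}
and Theorem 2 will follow once we have shown, for large $B$, that
\begin{equation}\label{goal}
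B(\log B)^3\ll N(B)\ll B^{4/3+\ep}.
\end{equation}

We next solve the second equation in (\ref{ab}). For a $3\times3$ matrix
$\b{z}=(z_{kl})$ of positive integers, put
\begin{equation}\label{par}
\begin{array}{lll}
a_1=z_{11}z_{22}z_{33},\quad & a_2=z_{12}z_{23}z_{31},\quad &
a_3=z_{13}z_{21}z_{32},\\
b_1=z_{11}z_{23}z_{32}, & b_2=z_{13}z_{22}z_{31}, &
b_3=z_{12}z_{21}z_{33}.
\end{array}
\end{equation}
Each pair $a_i,b_j$ has exactly one of the $z_{kl}$ in common, and this
matches the nine pairs with the nine entries. Every positive solution of
$a_1a_2a_3=b_1b_2b_3$ arises in this way. Indeed, for each prime we need
only an array of non-negative exponents with prescribed row and column
sums, and such an array exists whenever the two totals agree. The first
equation in (\ref{ab}) now reads
\begin{equation}\label{det}
\det(z_{kl}^2)=0.
\end{equation}
This passage to a determinant follows the treatment of the Segre cubic
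by Vaughan and Wooley \cite{VW1}.

Let $M_{kl}$ be the cofactors of the matrix $(z_{kl}^2)$. If $z_{kl}$ is
the entry shared by $a_i$ and $b_j$ then
\begin{equation}\label{cof}
z_{kl}^2M_{kl}=a_i^2-b_j^2.
\end{equation}
We shall call $\b{z}$ ``admissible'' if (\ref{det}) holds, if no $M_{kl}$
vanishes, and if the six numbers (\ref{par}) have no common prime
factor. Admissibility is unaffected by transposing $\b{z}$, or by
permuting its rows or columns.

Suppose that $\b{z}$ is admissible. Each product in (\ref{par}) contains
an entry from any given row, from any given column, and from any given
$2\times2$ submatrix. So no prime can divide all the entries of one of
these. Moreover $(z_{kl}^2)$ has rank 2, whence $(M_{kl})$ has rank 1.
We can therefore write
\begin{equation}\label{ef}
M_{kl}=ge_kf_l,
\end{equation}
where $\b{e},\b{f}\in\Z^3$ are primitive and all of $g,e_k,f_l$ are
non-zero integers. Expansion by cofactors gives
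\begin{equation}\label{con}
e_1z_{1l}^2+e_2z_{2l}^2+e_3z_{3l}^2=0\qquad(l=1,2,3),
\end{equation}
and $\b{f}$ plays the same r\^ole for the rows. If a prime $p$ divided
$e_1$ and $e_2$, say, then $p\nmid e_3$, and (\ref{con}) would force $p$
to divide the whole of the third row. We have thus proved the following.

\begin{lemma}\label{L1}
Every primitive solution counted by $N(B)$ is given by (\ref{par}) for
some admissible matrix. If $\b{z}$ is admissible, no prime divides all
the entries of a row, of a column, or of a $2\times2$ submatrix.
Furthermore (\ref{ef}) and (\ref{con}) hold, the integers $e_1,e_2,e_3$
are non-zero and coprime in pairs, and any two columns of $\b{z}$
determine $\b{e}$ up to sign.
\end{lemma}

\section{The Lower Bound}

For the lower bound in (\ref{goal}) a single conic suffices. Let
$\mathcal{P}$ be the set of primitive $\b{u}\in\N^3$ with
$u_1^2+u_2^2=u_3^2$. By the usual parametrization, the number of these
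with $u_3\le Y$ has exact order $Y$, for $Y\ge5$. Hence
\begin{equation}\label{py}
\log Y\ll\sum_{\b{u}\in\mathcal{P},\;u_3\le Y}u_3^{-1}\ll\log Y,\qquad
\sum_{\b{u}\in\mathcal{P}}u_3^{-2}\ll1.
\end{equation}

Let the columns of $\b{z}$ be three distinct elements of $\mathcal{P}$.
Then (\ref{det}) holds. The vector product of any two columns of
$(z_{kl}^2)$ is a non-zero multiple of $(1,1,-1)$, so that no $M_{kl}$
vanishes. On multiplying the numbers (\ref{par}) by any positive integer
$h\le B/(z_{31}z_{32}z_{33})$ we therefore get a solution counted by
$N(B)$, in view of (\ref{cof}).

We claim that the solution determines $h$ and $\b{z}$. For $k\ne k'$ and
$l\ne l'$, the ratio $z_{kl}z_{k'l'}/(z_{kl'}z_{k'l})$ is one of the
numbers $(a_i/b_j)^{\pm1}$. So if $h',\b{z}'$ produce the same solution,
the matrix $(z'_{kl}/z_{kl})$ has rank 1, and
$z'_{kl}=\rho_k\sigma_lz_{kl}$ for suitable $\rho_k,\sigma_l>0$. The
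columns of $(z_{kl}^2)$ span a plane, and are orthogonal both to
$(1,1,-1)$ and to $(\rho_1^2,\rho_2^2,-\rho_3^2)$. Hence
$\rho_1=\rho_2=\rho_3$. Corresponding columns of $\b{z}$ and $\b{z}'$
are now proportional and primitive, whence $\b{z}=\b{z}'$ and $h=h'$.

If we restrict to $z_{31},z_{32},z_{33}\le B^{1/3}$ there are at least
$B/(2z_{31}z_{32}z_{33})$ choices for $h$. By (\ref{py}) the sum of this
quantity over all such triples of columns is $\gg B(\log B)^3$, while
triples with a repeated column contribute $O(B\log B)$. Thus
$N(B)\gg B(\log B)^3$, as required.

\section{The Upper Bound---Preliminary Lemmas}

We need three tools. All are of a known type, but the proofs are short
and we include them. The first is a form of Heath-Brown's bound
\cite{HB1} for primitive lattice points. For the use of such bounds
after the extraction of common factors, see \cite{HB3}.

\begin{lemma}\label{L2}
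Let $q\in\N$, $\rho\in\Z$ and $H_1,H_2>0$. There are at most
$1+2H_1H_2/q$ pairs of coprime positive integers $u\le H_1$, $v\le H_2$
with $u\equiv\rho v\pmod q$.
\end{lemma}

To see this, arrange the points $(u,v)$ in order of their slopes, which
are distinct. Two consecutive points form, with the origin, a triangle
of area at least $q/2$. These triangles do not overlap, and they lie in
a rectangle of area $H_1H_2$.

The second tool is a bound for points on conics, of the kind introduced
in \cite{HB2}.

\begin{lemma}\label{L3}
Let $e_1,e_2,e_3$ be non-zero integers, coprime in pairs, and put
$\Delta=|e_1e_2e_3|$. For any $H_1,H_2,H_3>0$, the number of primitive
$\b{u}\in\N^3$ with $u_k\le H_k$ and $e_1u_1^2+e_2u_2^2+e_3u_3^2=0$ is
\[\ll\Delta^{\ep}\left\{1+
\left(\frac{H_1H_2H_3}{\Delta}\right)^{1/3}\right\}.\]
\end{lemma}

We first cover the solutions by lattices. Let $p^n\|\Delta$ with
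$n\ge1$, and suppose for example that $p^n\|e_1$. Given a solution,
define $j$ by $p^j\|\gcd(u_2,u_3)$. If $j\ge1$ then $p\nmid u_1$, and so
$2j\le n$ in every case. Writing $u_2=p^jw_2$ and $u_3=p^jw_3$ we have
\[e_2w_2^2+e_3w_3^2\equiv0\pmod{p^{n-2j}}.\]
If $n>2j$ then $p\nmid w_2w_3$, and $w_2\equiv\rho w_3\pmod{p^{n-2j}}$,
where $\rho$ is one of the at most four roots of
$e_2\rho^2+e_3\equiv0\pmod{p^{n-2j}}$. If $n=2j$ we take $\rho=0$. Either
way $\b{u}$ satisfies
\[p^j\mid u_3,\qquad u_2\equiv\rho u_3\pmod{p^{n-j}}.\]
These conditions define a lattice of index $p^n$ in $\Z^3$, and there
are at most $4(n+1)$ choices for $j$ and $\rho$. Combining the primes,
we find that the solutions lie in $O(\Delta^{\ep})$ lattices of index
$\Delta$.

Suppose that one of these lattices contains $m\ge3$ solutions. We use a
convexity argument going back to Jarn\'{\i}k \cite{J}. The $e_k$ cannot
all have the same sign, so we may assume that $e_3<0<e_1,e_2$. The
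solutions then lie on the boundary of the convex cone
\[u_3\ge|e_3|^{-1/2}(e_1u_1^2+e_2u_2^2)^{1/2}.\]
No two are proportional, and no three are linearly dependent, since the
conic is non-singular. Send each solution to the point
\[\sigma^{-1}\left(\frac{u_1}{H_1},\frac{u_2}{H_2},\frac{u_3}{H_3}\right),
\qquad\mbox{where}\quad
\sigma=\frac{u_1}{H_1}+\frac{u_2}{H_2}+\frac{u_3}{H_3}\le3.\]
The images are the vertices of a convex $m$-gon, lying in the triangle
spanned by the unit vectors. Its perimeter is $O(1)$ and its exterior
angles add up to $2\pi$. Hence there is a vertex at which the two
adjacent sides and the exterior angle are all $O(1/m)$. This vertex and
its neighbours span a triangle of area $O(m^{-3})$. The corresponding
three solutions therefore have determinant $O(H_1H_2H_3m^{-3})$. As this
determinant is a non-zero multiple of $\Delta$, we obtain
$m\ll(H_1H_2H_3/\Delta)^{1/3}$, and Lemma \ref{L3} follows.

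The last tool is a multiplicative form of Egerv\'ary's theorem \cite{E}.
It will let us replace the nine ranges for the $z_{kl}$ by a box of a
much simpler shape.

\begin{lemma}\label{L4}
Let $P$ and $Z_{kl}$ $(1\le k,l\le3)$ be positive real numbers, with
$Z_{1\pi(1)}Z_{2\pi(2)}Z_{3\pi(3)}\le P^6$ for every permutation $\pi$.
Then there are positive $r_k,c_l$ such that
\[Z_{kl}\le r_kc_l\quad\mbox{for all }k,l,\qquad
r_1r_2r_3=c_1c_2c_3=P^3.\]
\end{lemma}

After permuting the columns we may suppose that the product is largest
when $\pi$ is the identity. Give the edge $k\to l$ of the complete
directed graph on $\{1,2,3\}$ the weight $Z_{kl}/Z_{ll}$, and let the
weight of a walk be the product of the weights of its edges. Every cycle
then has weight at most 1. So there is a greatest weight $r_k$ among the
walks starting at $k$, the empty walk included, and it satisfies
$r_k\ge r_lZ_{kl}/Z_{ll}$. Setting $c_l=Z_{ll}/r_l$ we have
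$Z_{kl}\le r_kc_l$ and $r_1r_2r_3c_1c_2c_3\le P^6$. We increase $r_1$
until equality holds here. Finally we multiply all the $r_k$, and divide
all the $c_l$, by a suitable common factor.

\section{Proof of the Upper Bound}

Let $N_0(B)$ count the primitive solutions among those counted by
$N(B)$. Since $N(B)=\sum_{h\le B}N_0(B/h)$, it is enough to show that
$N_0(B)\ll B^{4/3+\ep}$. Define $P$ by $P^6=8B$. By Lemma \ref{L1} we
must prove that there are $O(P^{8+\ep})$ admissible matrices for which
the six products (\ref{par}) are at most $B$.

Divide the matrices into $O((\log P)^9)$ classes
$Z_{kl}/2<z_{kl}\le Z_{kl}$, where the $Z_{kl}\ge1$ are powers of 2.
Lemma \ref{L4} applies to each non-empty class. It therefore suffices to
count the admissible matrices in a box
\begin{equation}\label{box}
z_{kl}\le r_kc_l,\qquad\mbox{where}\quad r_kc_l\ge1,\quad
r_1r_2r_3=c_1c_2c_3=P^3.
\end{equation}
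In this box $M_{kl}$ is the difference of two positive numbers, neither
exceeding $P^{12}(r_kc_l)^{-2}$. So (\ref{ef}) gives
\[\Big(\max_k|e_k|r_k^2\Big)\Big(\max_l|f_l|c_l^2\Big)\le P^{12}.\]
One of the two factors is at most $P^6$. Transposition interchanges
them, and so we need only count matrices for which
\begin{equation}\label{esmall}
|e_k|\le P^6r_k^{-2}\qquad(k=1,2,3).
\end{equation}
In particular $\Delta=|e_1e_2e_3|\le P^{12}$. We permute the rows and
columns so that $r_1\le r_2\le r_3$ and $c_1\le c_2\le c_3$. Then
\begin{equation}\label{rc}
r_1r_2\le P^2,\qquad c_1c_2\le P^2,\qquad c_3\ge P,\qquad c_2c_3\le P^4,
\end{equation}
the last inequality holding because $c_1\ge1/r_1\ge1/P$. By (\ref{con})
and Lemma \ref{L3}, once $\b{e}$ is given the $l$-th column can be
chosen in
\begin{equation}\label{col}
\ll P^{\ep}(1+P\Delta^{-1/3}c_l)
\end{equation}
ways. We now distinguish two cases, according to the size of $\Delta$.

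\medskip
Suppose first that $\Delta<P^6$. Take a range $D\le\Delta<2D$ with
$1\le D\le P^6$, and let $E$ be the number of vectors $\b{e}$ which
occur. The divisor bound gives $E\ll P^{\ep}D$. On the other hand, the
first two columns determine $\pm\b{e}$, so that
$E\ll P^6(c_1c_2)^3$. A weighted geometric mean of these estimates is
\begin{equation}\label{Emean}
E\ll P^{2+\ep}D^{2/3}c_1c_2.
\end{equation}
By (\ref{col}), the number of matrices in this range is
\[\ll P^{\ep}E\left\{1+PD^{-1/3}c_3+P^2D^{-2/3}c_2c_3
+P^3D^{-1}c_1c_2c_3\right\}.\]
We use (\ref{Emean}) for the second term and $E\ll P^{\ep}D$ for the
others. In view of (\ref{box}) and (\ref{rc}) the result is
\[\ll P^{\ep}\left\{D+P^6D^{1/3}+P^6D^{1/3}+P^6\right\}\ll P^{8+\ep}.\]
Summing over powers of two for $D$ disposes of this case.

\medskip
Now suppose that $\Delta\ge P^6$. Given the first two columns,
(\ref{col}) and (\ref{rc}) show that there are
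\begin{equation}\label{third}
\ll P^{\ep}(1+c_3/P)\ll P^{-1+\ep}c_3
\end{equation}
choices for the third. Since $c_1c_2c_3=P^3$, the bound $O(P^{8+\ep})$
will follow from the next lemma.

\begin{lemma}\label{L5}
Among the admissible matrices satisfying (\ref{box}) and
(\ref{esmall}), there are $O(P^{6+\ep}c_1c_2)$ possibilities for the
first two columns.
\end{lemma}

Call these columns $\b{u}$ and $\b{v}$, so that
\[M_{13}=u_2^2v_3^2-u_3^2v_2^2,\quad M_{23}=u_3^2v_1^2-u_1^2v_3^2,\quad
M_{33}=u_1^2v_2^2-u_2^2v_1^2.\]
Put $G=|gf_3|$. As $e_1$ and $e_2$ are coprime, (\ref{ef}) shows that
\[G=\gcd(M_{13},M_{23}),\qquad |M_{33}|=G|e_3|.\]
Thus $\delta=\gcd(u_3,v_3)$ satisfies $\delta^2\mid G$, and
(\ref{esmall}) yields
\begin{equation}\label{G}
G\ge|M_{33}|r_3^2P^{-6}.
\end{equation}

Fix $u_1,u_2,v_1,v_2$. This determines the non-zero integer $M_{33}$,
and leaves $O(P^{\ep})$ choices for $G$ and $\delta$. Fix these too, and
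write
\[u_3=\delta u,\qquad v_3=\delta v,\qquad G=\delta^2q.\]
Then $u$ and $v$ are coprime, and
\begin{equation}\label{cong}
u^2v_k^2\equiv v^2u_k^2\pmod q\qquad(k=1,2).
\end{equation}

Let $p$ be a prime factor of $q$, with $p^n\|q$. If $p\mid u$ then
$p\nmid v$, and (\ref{cong}) shows that $p$ divides $u_1$ and $u_2$ as
well as $u_3$. This contradicts Lemma \ref{L1}. Hence $p\nmid u$, and
likewise $p\nmid v$. It now follows from (\ref{cong}) that $p\mid u_k$ if
and only if $p\mid v_k$, for $k=1,2$. By Lemma \ref{L1} again, $p$ does
not divide all of $u_1,u_2,v_1,v_2$. So we can choose $k\in\{1,2\}$,
independently of $u$ and $v$, with $p\nmid u_kv_k$. For this $k$ the
congruence (\ref{cong}) leaves at most four values for $u/v$ modulo
$p^n$.

Consequently $u\equiv\rho v\pmod q$ for one of $O(P^{\ep})$ values of
$\rho$. We apply Lemma \ref{L2} with $H_1=r_3c_1/\delta$ and
$H_2=r_3c_2/\delta$. By (\ref{G}) the number of pairs $u,v$ is
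\[\ll P^{\ep}\left(1+\frac{r_3^2c_1c_2}{G}\right)
\ll P^{\ep}\left(1+\frac{P^6c_1c_2}{|M_{33}|}\right).\]

It remains to sum over $u_1,u_2,v_1,v_2$. By (\ref{rc}) the number of
such quadruples is at most $(r_1r_2c_1c_2)^2\le P^6c_1c_2$. Moreover
$s=u_1v_2$ and $t=u_2v_1$ are distinct, and at most $P^4$, whence
\[\sum_{u_1,u_2,v_1,v_2}\frac{1}{|M_{33}|}\ll
P^{\ep}\sum_{1\le t<s\le P^4}\frac{1}{(s-t)(s+t)}
\ll P^{\ep}(\log P)^2.\]
This proves Lemma \ref{L5}. We have now established (\ref{goal}), and
with it Theorem 2.

\section{The Symmetric Solutions}

Consider a symmetric solution, and let $\tau$ be the common sum of the
pairs. The numbers $2x_i-\tau$ are $\pm\alpha_1,\pm\alpha_2$ in some
order, and the numbers $2y_i-\tau$ are $\pm\beta_1,\pm\beta_2$. Here
$\alpha_1\ge\alpha_2\ge0$ and $\beta_1\ge\beta_2\ge0$ are integers of the
same parity as $\tau$. The system (\ref{sys}) reduces to
\begin{equation}\label{sq}
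\alpha_1^2+\alpha_2^2=\beta_1^2+\beta_2^2,
\end{equation}
and the solution is trivial exactly when $\alpha_1=\beta_1$. Half of the
non-trivial solutions have $\alpha_1>\beta_1$, and for these
\[\alpha_1>\beta_1\ge\beta_2>\alpha_2\ge0.\]
Each such quadruple admits $(X-\alpha_1)^+$ values of $\tau$. There are
then $24^2$ ways to order the $x_i$ and $y_i$, unless $\alpha_2=0$ or
$\beta_1=\beta_2$. In these exceptional cases (\ref{sq}) is one of two
fixed conics. Lemma \ref{L3}, summed over the common factor of the
variables, shows that there are $O(X\log X)$ exceptional quadruples
with $\alpha_1\le X$.

If we allow $\alpha_2$ to have either sign, and drop the condition
$\beta_1\ge\beta_2$, each of the other quadruples is counted four times.
Hence
\begin{equation}\label{S1}
S(X)=288\sum(X-\alpha_1)^++O(X^2\log X),
\end{equation}
the sum being over solutions of (\ref{sq}) in integers of equal parity,
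with $|\alpha_2|<\beta_j<\alpha_1$ for $j=1,2$. We write (\ref{sq}) as
\[\frac{\alpha_1+\beta_1}{2}\cdot\frac{\alpha_1-\beta_1}{2}=
\frac{\beta_2+\alpha_2}{2}\cdot\frac{\beta_2-\alpha_2}{2}.\]
The four factors are then $m_1n_1,\,m_2n_2,\,m_1n_2,\,m_2n_1$
respectively, for unique $\b{m},\b{n}\in\N^2$ with $\b{m}$ primitive. We
have $\alpha_1=\b{m}.\b{n}$ and
\[\beta_1\pm\alpha_2=(m_1\mp m_2)(n_1\pm n_2),\qquad
\alpha_1-\beta_2=(m_1-m_2)(n_1-n_2).\]
So the conditions of summation in (\ref{S1}) become $m_1>m_2$,
$n_1>n_2$ and
\begin{equation}\label{parity}
\b{m}\mbox{ primitive},\qquad 2\mid(m_1-m_2)(n_1-n_2).
\end{equation}

It is better to include the boundary of this region, with half weight.
For $\b{m}\in\Z^2$ let $\theta(\b{m})=1$ if $0<m_2<m_1$, let
$\theta(\b{m})=\frac12$ if $m_1>0$ and $m_2\in\{0,m_1\}$, and let
$\theta(\b{m})=0$ otherwise. Put
\[W(X)=\sum\theta(\b{m})\theta(\b{n})(X-\b{m}.\b{n})^+,\]
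summed over $\b{m},\b{n}\in\Z^2$ subject to (\ref{parity}). The terms
with $\b{m}=(1,0)$ contribute
\[\frac12\sum_{1\le k\le X}\left(\frac k2+O(1)\right)(X-k)
=\frac{X^3}{24}+O(X^2),\]
as one sees on grouping them by the value $k$ of $\b{m}.\b{n}$. The
same holds for $\b{m}=(1,1)$. The terms with $\b{n}=h(1,0)$ or
$\b{n}=h(1,1)$ give these two sums again, with $h\b{m}$ in place of
$\b{n}$. The terms in which both vectors are on the boundary contribute
$O(X^2)$. Thus the boundary accounts for $X^3/6+O(X^2)$ in all, and
\begin{equation}\label{S2}
S(X)=288W(X)-48X^3+O(X^2\log X).
\end{equation}

For $q=1,2$ let $\Gamma_q$ be the set of $\b{m}\in\Z^2$ with
$m_1-m_2\equiv1\pmod q$, so that $\Gamma_1=\Z^2$, and define
\[R_q(Y)=\sum_{\b{m},\b{n}\in\Gamma_q}\theta(\b{m})\theta(\b{n})
(Y-\b{m}.\b{n})^+.\]
The parity condition in (\ref{parity}) fails precisely when both vectors
lie in $\Gamma_2$. M\"obius inversion therefore gives
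\begin{equation}\label{mob}
W(X)=\sum_{h\le X}\mu(h)hR_1(X/h)-\sum_{h\le X,\;2\nmid h}\mu(h)hR_2(X/h).
\end{equation}
Sums of this type arise in the analysis of Euclid's algorithm; see
Heilbronn \cite{H} and Ustinov \cite{U}. We write $L=\log2$ from now on.
The estimate we need, which is proved in \S7, is as follows.

\begin{lemma}\label{L6}
For $q=1,2$ and $Y\ge1$ we have
\[R_q(Y)=\frac{LY^3}{6q^2}\left\{\log Y+2\gamma-\frac{11}{6}
+\Big(q+\frac12\Big)L\right\}+O(Y^2\log 2Y).\]
\end{lemma}

When this is inserted into (\ref{mob}) the error terms total
$O(X^2(\log X)^2)$, and the sums of the main terms can be extended to
infinity at a cost $O(X^2)$. The series $\sum\mu(h)h^{-s}$ equals
$1/\zeta(s)$ when taken over all $h$, and $1/\{(1-2^{-s})\zeta(s)\}$ when
taken over odd $h$. We use these formulae and their derivatives at
$s=2$. With
\[\Lambda=\log X+2\gamma-\frac{11}{6}-\frac{\zeta'(2)}{\zeta(2)}\]
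the main term of $W(X)$ is then
\[\frac{LX^3}{6\zeta(2)}\left(\Lambda+\frac{3L}{2}\right)
-\frac{LX^3}{18\zeta(2)}\left(\Lambda+\frac{5L}{2}-\frac{L}{3}\right)
=\frac{2LX^3}{3\pi^2}\left(\Lambda+\frac{7L}{6}\right).\]
Theorem 3 now follows from (\ref{S2}).

\section{The Proof of Lemma \ref{L6}}

Let $n\in\N$, and let $f$ be continuous and piecewise smooth on $[0,n]$.
Write $V(f)$ for the sum of $\sup|f'|$ and the total variation of $f'$.
Then
\begin{equation}\label{trap}
\sum_{k:\,(n,k)\in\Gamma_q}\theta(n,k)f(k)=
\frac1q\int_0^nf(t)\,dt+O(V(f)).
\end{equation}
For $q=1$ this is the trapezium rule. For $q=2$ it is the mid-point rule
on the intervals $[k-1,k+1]$. When $n$ is odd the interval $[0,1]$ is
left over, and matches the term $\frac12f(0)$ with an error
$O(\sup|f'|)$.

Fix a smooth non-decreasing function $\psi$ on $(0,\infty)$, vanishing
for $t\le\frac12$, and such that $\psi(t)+\psi(1/t)=1$. By symmetry
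\[R_q(Y)=2\sum_{\b{m}\in\Gamma_q}\theta(\b{m})
\sum_{\b{n}\in\Gamma_q}\theta(\b{n})\psi(n_1/m_1)(Y-\b{m}.\b{n})^+.\]
For each $n_1\le Y/m_1$ we apply (\ref{trap}) to the sum over $n_2$,
with $V(f)\ll m_1$. The inner sum becomes
\[\frac1q\int_0^1\sum_{n_1\ge1}g_y(n_1)\,dy+O(Y),\]
where
\[g_y(t)=t\psi(t/m_1)\{Y-t(m_1+m_2y)\}^+.\]
The derivative of $t\psi(t/m_1)$ has size $O(1)$ and total variation
$O(1)$, and $g_y$ vanishes for $t\ge Y/(m_1+m_2y)$. Hence $V(g_y)\ll Y$.
So the trapezium rule replaces the sum over $n_1$ by an integral, with a
further error $O(Y)$. Both the inner sum and $g_y$ vanish unless
$m_1^2\le2Y$, so that only $O(Y)$ vectors $\b{m}$ are involved. We
deduce that
\[R_q(Y)=\frac2q\sum_{\b{m}\in\Gamma_q}\theta(\b{m})
\int_0^1\!\int_0^{\infty}g_y(t)\,dt\,dy+O(Y^2).\]

We now insert the formula
\[(Y-w)^+=\frac{1}{2\pi i}\int_{3-i\infty}^{3+i\infty}
\frac{Y^{s+1}w^{-s}}{s(s+1)}\,ds\qquad(w>0).\]
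Everything converges absolutely, and we obtain
\begin{equation}\label{mel}
R_q(Y)=\frac2q\cdot\frac{1}{2\pi i}\int_{3-i\infty}^{3+i\infty}
\frac{Y^{s+1}\Psi(s)F(s)}{s(s+1)}\,ds+O(Y^2),
\end{equation}
where
\[\Psi(s)=\int_0^{\infty}\psi(t)t^{1-s}dt
=\frac{1}{s-2}\int_{1/2}^{2}\psi'(t)t^{2-s}dt\]
and
\[F(s)=\sum_{\b{m}\in\Gamma_q}\theta(\b{m})m_1^{2-2s}\phi_s(m_2/m_1),
\qquad \phi_s(x)=\int_0^1(1+xy)^{-s}dy.\]
The function $(s-2)\Psi(s)$ is entire, and decays faster than any power
of $|s|$ in vertical strips. It takes the value 1 at $s=2$, and is an
even function of $s-2$ because $\psi'(t)=t^{-2}\psi'(1/t)$. Thus
$\Psi(s)=(s-2)^{-1}+O(|s-2|)$ near $s=2$.

Put $\kappa(s)=\int_0^1\phi_s(x)dx$, and define entire functions
$\eta_m$ by
\[\sum_{k:\,(m,k)\in\Gamma_q}\theta(m,k)\phi_s(k/m)
=\frac mq\kappa(s)+\eta_m(s).\]
By (\ref{trap}) we have $\eta_m(s)\ll|s|^2/m$ for $1\le\Re(s)\le3$. Hence
\[F(s)=\frac1q\kappa(s)\zeta(2s-3)+\sum_{m=1}^{\infty}m^{2-2s}\eta_m(s)\]
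continues $F$ to $\Re(s)>1$. We move the line of integration in
(\ref{mel}) to $\Re(s)=1+1/\log(10Y)$. On this line
$F(s)\ll|s|^2\log2Y$, so that the new integral is $O(Y^2\log2Y)$. The
only singularity passed is a double pole at $s=2$. Since
$\phi_2(x)=1/(1+x)$ we have $\kappa(2)=L$, and on computing the residue
we find that
\begin{equation}\label{res}
R_q(Y)=\frac{Y^3}{6q^2}\left\{L\Big(\log Y+2\gamma-\frac56\Big)
+\kappa'(2)+2q\xi_q\right\}+O(Y^2\log2Y),
\end{equation}
where $\xi_q=\sum_m m^{-2}\eta_m(2)$.

Two constants remain to be evaluated. From
$\phi_s(x)=\{1-(1+x)^{1-s}\}/\{(s-1)x\}$ we get
\begin{equation}\label{kap}
\kappa'(2)=\int_0^1\left\{\frac{\log(1+x)}{x(1+x)}-\frac{1}{1+x}\right\}dx
=\frac{\pi^2}{12}-\frac{L^2}{2}-L.
\end{equation}
As for $\xi_q$, we have
\[\frac{\eta_m(2)}{m}=\sum_{k:\,(m,k)\in\Gamma_q}
\frac{\theta(m,k)}{m+k}-\frac Lq.\]
When $q=2$ the sum is restricted to odd values of $n=m+k$, which we
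detect with the factor $\{1+(-1)^{n-1}\}/2$. The identities
\[\sum_{m<n\le2m}\frac1n=\sum_{n\le2m}\frac{(-1)^{n-1}}{n},\qquad
\sum_{n\le m}\frac{(-1)^{n-1}}{n}=L-\int_0^1\frac{(-t)^m}{1+t}\,dt\]
then show that
\[\frac{\eta_m(2)}{m}=\left\{\begin{array}{ll}
\displaystyle\frac{1}{4m}-\int_0^1\frac{t^{2m}}{1+t}\,dt, & q=1,\\[4mm]
\displaystyle\frac{1-(-1)^m}{4m}
+\frac12\int_0^1\frac{(-t)^m-2t^{2m}}{1+t}\,dt,\quad & q=2.
\end{array}\right.\]
We divide by $m$ and sum, using the standard integrals
\[\int_0^1\frac{\log(1+t)}{1+t}\,dt=\frac{L^2}{2},\qquad
\int_0^1\frac{\log(1-t^2)}{1+t}\,dt=L^2-\frac{\pi^2}{12}.\]
This produces $\xi_1=L^2-\pi^2/24$ and $\xi_2=3L^2/4-\pi^2/48$. In both
cases $2q\xi_q=(q+1)L^2-\pi^2/12$, and so (\ref{kap}) yields
\[\kappa'(2)+2q\xi_q=\Big(q+\frac12\Big)L^2-L.\]
Substituting this into (\ref{res}) gives Lemma \ref{L6}. Theorem 3, and
hence Theorem 1, is now proved.

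\end{document}
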